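\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rank}{\operatorname{rank}}

\title{Transitive and Gallai partitions via binary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adin, Berenstein, Greenstein, Li, Marmor and Roichman proved that the Gallai
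partitions of a complete graph into a given number of blocks, and the transitive
ones, have symmetric and Schur-positive descent generating functions.
We give a short, self-contained proof. Up to a linear functional, the descent set
of such a partition is distributed like that of a random binary word, and the
Schur expansion is then read off the Cauchy identity.

The same functional identifies the characters associated with maximal partitions.
The numbers of maximal partitions, a double factorial and a Catalan number, follow
from the pigeonhole principle and a single recurrence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gallai and transitive partitions}

Edge-colorings of the complete graph in which no triangle has three colors go back
to Gallai~\cite{Gallai}. A directed version arose in work of Berenstein,
Greenstein and Li~\cite{BGL}. The two notions were studied together by Adin,
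Berenstein, Greenstein, Li, Marmor and Roichman~\cite{ABGLMR}.

Let $K_n$ be the complete graph on $[n]:=\{1,\dots,n\}$, and write $ab$ for the
edge $\{a,b\}$. When a cycle is traversed, call an edge \emph{forward} if it is
passed from its smaller end to its larger end, and \emph{backward} otherwise.

\begin{definition}\label{def:partitions}
A partition of the edge set of $K_n$ into nonempty blocks is \emph{Gallai} if
every cycle has two edges in a common block. It is \emph{transitive} if every
cycle has a forward edge and a backward edge in a common block.
\end{definition}

Thus transitive partitions are Gallai. Let $G_{n,k}$ and $T_{n,k}$ be the sets of
Gallai and of transitive partitions with exactly $k$ blocks, and let $g(n,k)$ and
$t(n,k)$ be their sizes. These numbers vanish for $k<0$, and $g(1,0)=t(1,0)=1$.

The largest possible number of blocks is $n-1$~\cite{ESS}, and partitions
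attaining it are called \emph{maximal}. More generally, in a loopless (or acyclic
oriented) matroid the maximum is the rank~\cite[Theorems 1.8 and 1.11]{ABGLMR}.
That statement already has a one-paragraph proof, which we record in
Section~\ref{sec:rank} and do not improve. Our subject is the Schur-positivity
theorem of~\cite{ABGLMR}, together with the results on maximal partitions that
accompany it.

\subsection{Enumeration and Schur-positivity}

For $D\subseteq[n-1]$, and for a finite set $A$ with a map
$\Des:A\to 2^{[n-1]}$, put
\[
\F_D:=\sum_{\substack{i_1\le\dots\le i_n\\ j\in D\,\Rightarrow\, i_j<i_{j+1}}}
x_{i_1}\cdots x_{i_n},
\qquad
\Q(A):=\sum_{p\in A}\F_{\Des(p)}.
\]
A symmetric function is \emph{Schur-positive} if it is a nonnegative combination
of Schur functions $s_\lambda$.

\begin{definition}
An edge is a \emph{singleton} of a partition $p$ if it is alone in its block.
The \emph{descent set} $\Des(p)$ consists of all $i$ for which $\{i,i+1\}$ is a
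singleton of $p$.
\end{definition}

The main theorem is the following. Write $O_j:=\{1,3,\dots,2j-1\}$, with
$O_0=\varnothing$.

\begin{theorem}[{\cite[Theorem 1.23]{ABGLMR}}]\label{thm:main}
Let $n>k\ge1$, and let $A$ be either $G_{n,k}$ or $T_{n,k}$. Then $\Q(A)$ is
symmetric and Schur-positive. Explicitly,
\[
\Q(A)=\sum_{j=0}^{\lfloor n/2\rfloor}
|\{p\in A:\ \Des(p)=O_j\}|\; s_{(n-j,j)}.
\]
\end{theorem}

For maximal partitions one can say more. Let $C_m:=\frac1{m+1}\binom{2m}{m}$ and
$(-1)!!:=1$. Let $\chi^\lambda$ be the irreducible character of the symmetric
group indexed by $\lambda$, and let $\ch$ be the linear map
$\chi^\lambda\mapsto s_\lambda$.

\begin{theorem}[{\cite[Theorems 1.18 and 1.19]{ABGLMR}}]\label{thm:count}
For $n\ge1$ we have $t(n,n-1)=C_{n-1}$ and $g(n,n-1)=(2n-3)!!$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.24 and 1.25]{ABGLMR}}]\label{thm:char}
For $n\ge2$,
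\[
\Q(T_{n,n-1})=\ch\Bigl(\chi^{(n-1,n-1)}\downarrow^{\symm_{2n-2}}_{\symm_n}\Bigr),
\qquad
\Q(G_{n,n-1})=\ch\Bigl(\sum_{r=0}^{n-1}a_r\,
\chi^{(n-1+r,n-1-r)}\downarrow^{\symm_{2n-2}}_{\symm_n}\Bigr),
\]
where $a_r$ counts the perfect matchings of $[2r]$ having no \emph{short chord},
that is, no pair $\{i,i+1\}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{ABGLMR} contracts singletons and then
quotes a criterion of Marmor~\cite[Theorem 1.8]{Marmor}, which carries the
difficulty and also gives the coefficients displayed above. Marmor proves the
criterion twice. His shorter proof combines Gessel's expansion of $s_\lambda$ over
standard tableaux, conjugation of tableaux, a symmetry test in terms of
compositions, the converse implication for two-row shapes, and an induction on
the degree.

We keep the contraction, which is the idea of~\cite[Lemma 4.3]{ABGLMR}, and
replace everything after it by the computation of three probabilities for a
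random binary word (Proposition~\ref{prop:words}). Symmetry, positivity and the
coefficients come out together. The tools are inclusion--exclusion and the Cauchy
identity. Similarly, the rainbow hamiltonian paths and bipartite decompositions
used in~\cite{ABGLMR} for Theorem~\ref{thm:count} are replaced by a pigeonhole
argument and one recurrence. No result of~\cite{ABGLMR} or~\cite{Marmor} is
assumed.

Two ingredients have well-known antecedents. Descent probabilities for random
words, or equivalently for biased shuffles, are given by skew Schur functions;
see Stanley~\cite[Theorem 3.6]{Shuffles}. Specializing one alphabet of the Cauchy
identity is a classical device; see~\cite[Sections 1--2]{ASS} for a recent
account. The specialization used here is linear but need not be multiplicative.

\medskip

Section~\ref{sec:singletons} treats singletons, and Section~\ref{sec:count} counts
maximal partitions. Theorems~\ref{thm:main} and~\ref{thm:char} are proved in
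Section~\ref{sec:Schur}; the former depends only on Section~\ref{sec:singletons}.
Some remarks are collected in Section~\ref{sec:final}.

\section{Singleton blocks}\label{sec:singletons}

Write $e\sim f$ if the edges $e$ and $f$ lie in the same block. We begin with the
standard reduction to triangles. For a triangle on $a<b<c$, transitivity means
that the \emph{long} edge $ac$ shares a block with $ab$ or with $bc$.

\begin{lemma}\label{lem:triangles}
It suffices to check either condition of Definition~\ref{def:partitions} on
triangles.
\end{lemma}

\begin{proof}
Suppose that a cycle $Z$ of length at least $4$ violates the condition. A chord
$e$ splits $Z$ into two shorter cycles, which traverse $e$ in opposite directions.
One of them is again a violation. In the Gallai case, $Z$ has at most one edge in
the block of $e$; take a shorter cycle avoiding it. In the transitive case, the
edges of $Z$ in the block of $e$ are all forward or all backward; take the shorter
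cycle in which $e$ is of the same kind.
\end{proof}

\begin{lemma}\label{lem:contract}
\leavevmode
\begin{itemize}
\item[(a)] The singletons of a Gallai partition are pairwise disjoint. Those of a
transitive partition are, in addition, of the form $\{i,i+1\}$.
\item[(b)] Let $S$ be a set of $j$ pairwise disjoint edges of $K_n$. Exactly
$g(n-j,k-j)$ members of $G_{n,k}$ have all the edges of $S$ as singletons. If the
edges of $S$ are of the form $\{i,i+1\}$, then exactly $t(n-j,k-j)$ members of
$T_{n,k}$ do.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $ab$ be a singleton of a Gallai partition $p$, with $a<b$. The triangles
through $ab$ give
\begin{equation}\label{eq:twins}
ac\sim bc\qquad(c\ne a,b),
\end{equation}
so no other edge at $a$ or at $b$ is a singleton. If $p$ is transitive, then a
singleton is not the long edge of any triangle, so $b=a+1$.

(b) Let $ab\in S$ be a singleton of $p$, with $b=a+1$ in the transitive case.
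By~\eqref{eq:twins}, $p$ is determined by its restriction $p'$ to $K_n-b$, and
$p'$ has $k-1$ blocks. Conversely, given a Gallai (transitive) partition $p'$ of
$K_n-b$, define $p$ by adding each edge $bc$, $c\neq a$, to the block of $ac$ and
making $ab$ a new block. A triangle $bcd$ avoiding $a$ is then a copy of $acd$,
with the same order of vertices when $b=a+1$. A triangle $abc$ has $ac\sim bc$,
and one of these two edges is long when $b=a+1$. By Lemma~\ref{lem:triangles},
$p$ is Gallai (transitive).

An edge disjoint from $ab$ is a singleton of $p$ exactly when it is a singleton of
$p'$. Identify $K_n-b$ with $K_{n-1}$, preserving the order of the vertices, and
use induction on $j$.
\end{proof}

\section{Enumeration of maximal partitions}\label{sec:count}

The existence of a singleton in the next lemma is~\cite[Lemma 3.10]{ABGLMR}. It
also follows from the structure theorems of~\cite{HHJO, BS}. Here is a direct
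argument.

\begin{lemma}\label{lem:pigeon}
A Gallai partition of $K_n$ has at most $n-1$ blocks. If it has exactly $n-1$
blocks and $n\ge2$, then it has a singleton.
\end{lemma}

\begin{proof}
Choosing one edge from each block gives a forest, whence the bound. Suppose that
there are $n-1$ blocks. For each vertex $a$, at most $n-2$ blocks meet $K_n-a$, so
in some block every edge contains $a$. As there are more vertices than blocks, one
block serves two vertices $a$ and $b$. That block is $\{ab\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $t_n:=t(n,n-1)$ and $g_n:=g(n,n-1)$, so that $t_1=g_1=1$. There are
$n!/(2^j j!\,(n-2j)!)$ sets of $j$ disjoint edges in $K_n$, and $\binom{n-j}{j}$ of
them consist of edges $\{i,i+1\}$. Count the maximal partitions without singletons
by inclusion--exclusion. For $n\ge2$, Lemmas~\ref{lem:contract}
and~\ref{lem:pigeon} give
\[
\sum_{j=0}^{\lfloor n/2\rfloor}(-1)^j\binom{n-j}{j}t_{n-j}=0,
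\qquad
\sum_{j=0}^{\lfloor n/2\rfloor}(-1)^j\frac{n!}{2^j j!\,(n-2j)!}\,g_{n-j}=0.
\]
The first sum is the coefficient of $z^n$ in $\sum_{m\ge1}t_m(z-z^2)^m$, so this
series equals $z$. Hence $\sum_m t_mz^m$ is the compositional inverse of $z-z^2$,
namely $\frac12(1-\sqrt{1-4z})=\sum_{m\ge1}C_{m-1}z^m$.

Multiplying the second sum by $2^{n-1}/n!$ shows that the numbers $2^{m-1}g_m/m!$
satisfy the first recurrence, with the same initial value. Therefore
$g_n=n!\,C_{n-1}/2^{n-1}=(2n-3)!!$.
\end{proof}

\section{Schur-positivity}\label{sec:Schur}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $u$ be a variable, and put
\[
v:=1-u,\qquad y:=uv.
\]
Since $u+v=1$, every symmetric polynomial in $u$ and $v$ lies in $\QQ[y]$. Let
$h_m(u,v):=\sum_{i=0}^m u^iv^{m-i}$. In two variables, $s_\lambda$ vanishes if
$\lambda$ has more than two rows, and
\begin{equation}\label{eq:tworow}
s_{(n-j,j)}(u,v)=(uv)^j\,h_{n-2j}(u,v).
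\end{equation}
The Cauchy identity~\cite[Theorem 7.12.1]{EC2}, in degree $n$, states that
\begin{equation}\label{eq:Cauchy}
\sum_{\alpha}\Bigl(\prod_i h_{\alpha_i}(u,v)\Bigr)x^\alpha
=\sum_{\lambda\vdash n}s_\lambda(u,v)\,s_\lambda(x),
\end{equation}
where $x^\alpha=x_1^{\alpha_1}x_2^{\alpha_2}\cdots$ runs over the monomials of
degree $n$.

A set of integers is \emph{sparse} if no two of its elements are consecutive. The
following is Marmor's criterion, in a form suited to our proof.

\begin{proposition}\label{prop:words}
Let $A$ be a finite set with a map $\Des:A\to2^{[n-1]}$, and let $L:\QQ[y]\to\QQ$
be a linear map such that, for all $J\subseteq[n-1]$,
\begin{equation}\label{eq:hyp}
|\{p\in A:\ J\subseteq\Des(p)\}|=
\begin{cases}
L(y^{|J|}) & \text{if $J$ is sparse,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Then
\[
\Q(A)=\sum_{\lambda\vdash n}L\bigl(s_\lambda(u,v)\bigr)\,s_\lambda
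\qquad\text{and}\qquad
L\bigl(s_{(n-j,j)}(u,v)\bigr)=|\{p\in A:\ \Des(p)=O_j\}|
\]
for $0\le j\le n/2$.
\end{proposition}

\begin{proof}
Let $w=w_1\cdots w_n$ be a random word with independent letters, each equal to $0$
with probability $u$ and to $1$ with probability $v$. We regard probabilities as
polynomials in $u$. Put $\Des(w):=\{i:\ w_i>w_{i+1}\}$.

The event $J\subseteq\Des(w)$ says that $w_iw_{i+1}=10$ for all $i\in J$. Its
probability is $y^{|J|}$ if $J$ is sparse, and $0$ otherwise.
So~\eqref{eq:hyp} is the identity
\begin{equation}\label{eq:transfer}
|\{p\in A:\ \Des(p)\in\DD\}|=L\bigl(\Pr[\Des(w)\in\DD]\bigr)
\end{equation}
for the family $\DD$ of all supersets of $J$. By inclusion--exclusion, the
indicator function of any family $\DD\subseteq2^{[n-1]}$ is a linear combination
of the indicator functions of these families. Hence
$\Pr[\Des(w)\in\DD]\in\QQ[y]$, and~\eqref{eq:transfer} holds, for every $\DD$.

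Given a monomial $x^\alpha$ of degree $n$, cut $[n]$ into consecutive, possibly
empty, intervals of lengths $\alpha_1,\alpha_2,\dots$. The coefficient of
$x^\alpha$ in $\F_D$ is $1$ if $i$ and $i+1$ lie in different intervals for every
$i\in D$, and is $0$ otherwise. For $D=\Des(w)$ this condition says that $w$ is
weakly increasing on each interval, which has probability
$\prod_i h_{\alpha_i}(u,v)$. By~\eqref{eq:transfer}, the coefficient of $x^\alpha$
in $\Q(A)$ is $L\bigl(\prod_i h_{\alpha_i}(u,v)\bigr)$. Applying $L$
coefficientwise to~\eqref{eq:Cauchy} gives the first claim.

Finally, $\Des(w)=O_j$ says that $w$ consists of $j$ copies of $10$ followed by a
weakly increasing word. This has probability
$(uv)^jh_{n-2j}(u,v)=s_{(n-j,j)}(u,v)$, so~\eqref{eq:transfer} gives the second
claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A set $J$ is sparse exactly when the edges $\{i,i+1\}$, $i\in J$, are pairwise
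disjoint. By Lemma~\ref{lem:contract}, condition~\eqref{eq:hyp} holds for
$G_{n,k}$ with $L(y^j):=g(n-j,k-j)$, and for $T_{n,k}$ with
$L(y^j):=t(n-j,k-j)$. Here $0\le j<n$, and we let $L$ vanish on higher powers.
Apply Proposition~\ref{prop:words}.
\end{proof}

\begin{example}
For $n=4$, the polynomials $s_\lambda(u,v)$ for $\lambda=(4),(3,1),(2,2)$ are
$1-3y+y^2$, $y-y^2$ and $y^2$. The functional $L$ sends $1,y,y^2$ to $15,3,1$ for
$G_{4,3}$, and to $5,2,1$ for $T_{4,3}$. Thus
\[
\Q(G_{4,3})=7s_{(4)}+2s_{(3,1)}+s_{(2,2)},
\qquad
\Q(T_{4,3})=s_{(3,1)}+s_{(2,2)}.
\]
\end{example}

\subsection{Proof of Theorem~\ref{thm:char}}

For a linear map $L:\QQ[y]\to\QQ$ and $m\ge1$, put
\[
\chi^L_m:=\sum_{\lambda\vdash m}L\bigl(s_\lambda(u,v)\bigr)\,\chi^\lambda.
\]

\begin{lemma}\label{lem:restrict}
The restriction of $\chi^L_{m+1}$ to $\symm_m$ is $\chi^L_m$.
\end{lemma}

\begin{proof}
By the branching rule~\cite[Theorem 9.2]{James}, the coefficient of $\chi^\mu$ in
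the restriction is $L\bigl(\sum_\lambda s_\lambda(u,v)\bigr)$, where $\lambda$ runs
over the shapes obtained by adding a cell to $\mu$. By Pieri's
rule~\cite[Theorem 7.15.7]{EC2}, this sum is $(u+v)s_\mu(u,v)=s_\mu(u,v)$.
\end{proof}

As in~\cite{ABGLMR}, we now compare maximal Gallai partitions with perfect
matchings. Noncrossing matchings do the same job in the transitive case.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $A=G_{n,n-1}$ (respectively, $T_{n,n-1}$), with $L$ as in the proof of
Theorem~\ref{thm:main}. By Theorem~\ref{thm:count}, for $0\le j<n$ the value
$L(y^j)$ is $(2n-2j-3)!!$ (respectively, $C_{n-1-j}$). This is the number of all
(respectively, noncrossing) perfect matchings of $2n-2-2j$ points on a line.

Let $B$ be the set of all (respectively, noncrossing) perfect matchings of
$[2n-2]$, and call $i$ a descent of a matching if $\{i,i+1\}$ is one of its chords.
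Deleting the prescribed short chords shows that $B$ satisfies~\eqref{eq:hyp}, in
degree $2n-2$, with the same $L$. By Proposition~\ref{prop:words} applied to $B$,
the coefficient of $\chi^{(n-1+r,n-1-r)}$ in $\chi^L_{2n-2}$ is the number of
members of $B$ with descent set $O_{n-1-r}$. These correspond to the
(noncrossing) perfect matchings of the last $2r$ points with no short chord.

In the Gallai case there are $a_r$ of them. In the transitive case there is one
for $r=0$ and none for $r>0$, because a shortest chord of a noncrossing perfect
matching is short. This determines $\chi^L_{2n-2}$, and
Proposition~\ref{prop:words} with Lemma~\ref{lem:restrict} gives
\[
\Q(A)=\ch(\chi^L_n)
=\ch\Bigl(\chi^L_{2n-2}\downarrow^{\symm_{2n-2}}_{\symm_n}\Bigr).\qedhere
\]
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

\subsection{The maximal number of colors in a matroid}\label{sec:rank}

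A coloring of a matroid is Gallai if every circuit repeats a color. A coloring of
an oriented matroid is transitive if, for every signed circuit $(X^+,X^-)$, some
color occurs in both $X^+$ and $X^-$.

\begin{theorem}[{\cite[Theorems 1.8 and 1.11]{ABGLMR}}]
The largest number of colors used by a Gallai coloring of a finite loopless
matroid $M$, or by a transitive coloring of a finite acyclic oriented matroid $M$,
is $\rank(M)$.
\end{theorem}

The argument below is not new. For matroids it is the standard coloring of
B\'erczi and Schwarcz~\cite{BS}, introduced for graphs in~\cite{HHJO}. For oriented
matroids it is the argument of~\cite{ABGLMR}.

\begin{proof}
A set with one element of each color contains no circuit, which gives the upper
bound. For the lower bound use induction on the rank, the case of rank $0$ being
trivial. Choose a cocircuit $Y$. In the oriented case choose it positive, as is
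possible in a nonempty acyclic oriented
matroid~\cite[Proposition 3.4.8]{OM}. The deletion $M\setminus Y$ is loopless
(acyclic) of rank $\rank(M)-1$. Color it by induction, and give $Y$ one new color.
A circuit disjoint from $Y$ is a circuit of $M\setminus Y$. A circuit meeting $Y$
meets it at least twice, by orthogonality of circuits and cocircuits; in the
oriented case orthogonality says that both $X^+$ and $X^-$ meet
$Y$~\cite[Theorem 3.4.3]{OM}.
\end{proof}

\subsection{The Schur coefficients}

When $u+v=1$ we have $h_m=h_{m-1}-y\,h_{m-2}$ for $m\ge 2$, and hence
$h_m(u,v)=\sum_{0\le i\le m/2}\binom{m-i}{i}(-y)^i$. By~\eqref{eq:tworow} and
Proposition~\ref{prop:words}, the coefficient of $s_{(n-j,j)}$ in $\Q(G_{n,k})$ is
therefore
\[
\sum_{0\le i\le n/2-j}(-1)^i\binom{n-2j-i}{i}\,g(n-j-i,\,k-j-i),
\]
and likewise for $\Q(T_{n,k})$ with $t$ in place of $g$.

Our proof uses inclusion--exclusion and produces no bijection.

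\begin{problem}
Find a direct descent-preserving bijection from $T_{n,k}$ to a multiset of
standard Young tableaux with at most two rows.
\end{problem}

\end{document}
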